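\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{re}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Hc}{\mathcal H_{\rm c}}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}


\begin{document}
\title[A short proof of soliton resolution for Benjamin--Ono]
{A short proof of soliton resolution for the Benjamin--Ono equation
with integrable data in the sharp well-posedness space}
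\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the soliton resolution theorem of Pan and Tian
for the Benjamin--Ono equation. A solution with initial value in
$H^s(\R)\cap L^1(\R)$, $s>-\frac12$, splits in $H^s$ at large times into
a possibly infinite series of solitons and a free wave, and the free
wave is nonzero when the series is infinite.

The proof rests on two elementary estimates. The first comes from
applying Wu's identity to approximate eigenfunctions, and produces the
wave operators of the Lax operator. The second shows that the Lax
propagator agrees with the free group on distant wave packets, uniformly
in time. No Jost functions, Fredholm theory, oscillatory integrals or
inverse spectral theory are needed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the long-time behavior of real solutions of the
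Benjamin--Ono (BO) equation
\begin{equation}\label{eq:BO}
 \partial_tu-\partial_x|D|u+\partial_x(u^2)=0,\qquad
 u(0,x)=u_0(x),\qquad (t,x)\in\R^2,
\end{equation}
where $D=-i\partial_x$. The equation was introduced as a model for long
internal waves in deep water \cite{Benjamin,Ono}. Killip, Laurens and
Vi\c{s}an \cite{KLV} showed that it is globally well-posed in $H^s(\R)$
for every $s>-\frac12$.

The present understanding of large times starts from G\'erard's explicit
formula \cite{Gerard}. With it, Gassot, G\'erard and Miller \cite{GGM}
proved that regular, localized data resolve into finitely many solitons
and a free wave. Gassot and G\'erard \cite{GG} treated infinite sums of
soliton profiles, and Badreddine, Killip and Vi\c{s}an \cite{BKVasymp}
described all $L^2$ solutions on moving windows. Pan and Tian considered
rough weighted data in \cite{PT1}. In \cite[Theorem~1.3]{PT} they reached
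all of $H^s\cap L^1$, $s>-\frac12$, where infinitely many solitons can
occur. Most recently, Frank and Read \cite{FR} built an inverse
scattering transform on $L^2$ and proved a modified form of resolution in
$H^s$ for $s\ge0$, without any decay assumption.

In \cite{GGM,PT,FR} the radiation is described through Jost functions and
a distorted Fourier transform. For rough integrable data, the argument of
\cite{PT} needs a Fredholm theory on the continuous spectrum, a weighted
estimate for homogeneous solutions, stationary phase bounds for a
time-dependent resolvent kernel, and the inversion of this resolvent
outside a small set of energies. The nonvanishing of the radiation is
then derived from an inverse spectral theorem. We show that all these
steps can be avoided by a time-dependent argument.

\subsection{Main result}
Our conventions are $\widehat f(\xi)=\int e^{-ix\xi}f(x)\,dx$ and
$\langle f,g\rangle=\int f\overline g$; the bracket also denotes the
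duality between $H^\sigma$ and $H^{-\sigma}$. Put
$\Pi=\one_{[0,\infty)}(D)$, $L^2_+=\Pi L^2$ and $H^\sigma_+=\Pi H^\sigma$.
For real $v$, the Lax operator on $L^2_+$ is
\[
 L_v=D-T_v,\qquad T_vf=\Pi(vf).
\]
The operator $X^*$ acts by $\widehat{X^*f}=i\partial_\xi\widehat f$ on
$(0,\infty)$. Its domain consists of the $f\in L^2_+$ with
$\widehat f\in H^1(0,\infty)$. With $I_+f=\widehat f(0+)$, integration by
parts gives
\begin{equation}\label{eq:Green}
 \langle X^*f,h\rangle-\langle f,X^*h\rangle
 =-\frac{i}{2\pi}\,I_+f\;\overline{I_+h}.
\end{equation}
The soliton profiles are $R_p(x)=2\Ima p/|x+p|^2$, $\Ima p>0$. Thus
$\widehat{R_p}(\xi)=2\pi e^{ip\xi}$ for $\xi>0$.

Let $u_0\in H^s\cap L^1$ be real, $s>-\frac12$, and let
$N\in\{0,1,\dots,\infty\}$ be the number of negative eigenvalues
$-a_1<-a_2<\cdots$ of $L_{u_0}$. We shall see that they are simple and
that the normalized eigenfunctions $\varphi_j$ lie in $\Dom X^*$. Set
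\[
 p_j=-\langle X^*\varphi_j,\varphi_j\rangle .
\]

\begin{theorem}[Soliton resolution]\label{thm:main}
Let $s>-\frac12$, let $u_0\in H^s(\R)\cap L^1(\R)$ be real, and let $u$
solve \eqref{eq:BO}. Then $\Ima p_j=(2a_j)^{-1}$,
$\sum_j\|R_{p_j}\|_{H^s}<\infty$, and there are unique functions
$u_\infty^\pm\in H^s(\R)$ such that
\begin{equation}\label{eq:resolution}
 \lim_{t\to\pm\infty}\Bigl\|u(t)-\sum_{j=1}^{N}R_{p_j}(\,\cdot-2a_jt)
 -e^{t\partial_x|D|}u_\infty^\pm\Bigr\|_{H^s}=0 .
\end{equation}
If $N=\infty$, then $u_\infty^+\ne0$ and $u_\infty^-\ne0$.
\end{theorem}

\begin{re}
The case $N=\infty$ is \cite[Theorem~1.3]{PT}, with the same hypotheses
and conclusion. That paper also contains separate theorems on an inverse
spectral problem and on soliton gases, which we neither use nor reprove.
The only facts about BO that we assume are global well-posedness with its
a priori bound, and the Lax pair for smooth solutions. They are stated as
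(F1) and (F2) below.
\end{re}

\subsection{Plan of the proof}
Write $L=L_{u_0}$. Section~\ref{sec:lax} provides contractions $U(t)$
with $\Pi u(t)=U(t)\Pi u_0$ that satisfy a weak form of G\'erard's
formula. Since they are contractions, it is enough to compute weak limits
of $U(t)$ in the frame of each soliton and in the frame of the free flow.
In Section~\ref{sec:wu}, Wu's identity for approximate eigenfunctions
yields a local smoothing estimate, and with it the limits
$Z_\pm=\lim_{\tau\to\pm\infty}e^{-i\tau D}e^{i\tau L}$ on the whole
positive spectral subspace. In Section~\ref{sec:resolution} we observe
that any weak limit of $e^{-itD^2}U(t)$ intertwines $L$ and $D$, and that
it is close to the identity on distant wave packets. These two properties
force it to agree with $Z_\pm$.

The steps that appear to be new are Propositions~\ref{prop:quasimode}
and~\ref{prop:radiation}, which take the place of
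\cite[Lemmas~5.4--5.7]{PT}. The first is a positive commutator estimate
in the spirit of Mourre \cite{Mourre}, and we pass from it to wave
operators by Kato's method \cite{Kato}. The second borrows the idea of
Pearson's proof of the Kato--Birman theorem \cite{Pearson}, in which only
the free evolution is ever estimated. Absolute continuity of the positive
spectrum is already known, even without integrability
\cite{PT1,FR}; we do not use those results.

The remaining steps adapt earlier arguments. The reduction to weak limits
and the soliton limit follow \cite{GGM}. The eigenfunction identities are
due to Wu \cite{Wu}; their extension to rough potentials and the use of
difference quotients for $X^*$ come from \cite{BKV,BKVasymp}. The
commutator computation in Proposition~\ref{prop:U} and the eigenvalue
count in Lemma~\ref{lem:eigen} are as in \cite[Lemmas~5.3 and~5.8]{PT}.
Our nonvanishing argument is a variant of the variation of the trace
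inequality in \cite[Lemma~2.3]{PT}.

\section{The Lax operator and the explicit formula}\label{sec:lax}
We use the following known results.
\begin{enumerate}
\item[(F1)] (\cite[Theorems~1.1 and~1.2]{KLV}, \cite{Talbut}.) Real
$H^\infty$ data have global $H^\infty$ solutions. For $s>-\frac12$ the
map $u_0\mapsto u(t)$ extends continuously to $H^s$, and this defines the
solution. For $-\frac12<\rho<0$, smooth solutions satisfy
$\|u(t)\|_{H^\rho}\le C_\rho(1+\|u(0)\|_{H^\rho})^{1/(1+2\rho)}$ for
all $t$.
\item[(F2)] (\cite{Gerard,KLV}.) With $B_u=i(T_{|D|u}-T_u^2)$ and
$P_u=B_u+iL_u^2$, smooth solutions satisfy $\partial_tL_u=[B_u,L_u]$ and
$\partial_t\Pi u=P_u\Pi u$.
\end{enumerate}
We also need the Sobolev product law: if $\rho>-\frac12$ and
$0<\theta<\min(\frac12,\rho+\frac12)$, then
\begin{equation}\label{eq:product}
 \|vf\|_{H^{\sigma-1}}\le C\|v\|_{H^\rho}\|f\|_{H^{\sigma-\theta}},
 \qquad \tfrac12\le\sigma\le\rho+1 .
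\end{equation}
It has the following standard consequence; compare
\cite[Proposition~3.2]{KLV}.

\begin{lemma}\label{lem:scale}
Let $\rho>-\frac12$ and let $v$ be real with $\|v\|_{H^\rho}\le M$. Then
$L_v$ is self-adjoint and bounded below, with form domain $H^{1/2}_+$ and
essential spectrum $[0,\infty)$. For some $\kappa=\kappa(\rho,M)$ and all
$|\sigma|\le\rho+1$, the operator $(L_v+\kappa)^\sigma$ is an isomorphism
from $H^\sigma_+$ to $L^2_+$, with bounds depending only on
$\rho,\sigma,M$.
\end{lemma}
\begin{proof}
By \eqref{eq:product} with $\sigma=\frac12$, the form of $T_v$ is
infinitesimally bounded with respect to that of $D$. It is also
relatively compact, as one sees by approximating $v$ by test functions.
This proves the first assertion and the case $\sigma=\frac12$.
Interpolation and duality give $|\sigma|\le\frac12$. For
$\frac12\le\sigma\le\rho+1$, the norm of $T_v(D+\kappa)^{-1}$ on
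$H_+^{\sigma-1}$ is at most $CM\kappa^{-\theta}$. Hence
$L_v+\kappa:H^\sigma_+\to H^{\sigma-1}_+$ is an isomorphism for large
$\kappa$. This extends the range of $\sigma$ one unit at a time, and
duality covers negative $\sigma$.
\end{proof}

From now on $s$ and $u_0$ are as in Theorem~\ref{thm:main}. We write
\[
 r=\min(s,-\tfrac38),\qquad L=L_{u_0},\qquad q=\Pi u_0,
\]
and $E$ for the spectral measure of $L$. By Lemma~\ref{lem:scale}, $E$ is
strongly countably additive on $H^s_+$, and $E(B)$ maps $H^s_+$ into
$H^{s+1}_+$ when $B$ is bounded. For real $v\in H^r\cap L^1$ we have
$\Dom L_v\subset H^{1+r}_+\subset C_0(\R)$. If $f,h\in H^{1+r}_+$,
mollifying $v$ shows that the Sobolev product $vf\in H^r$ is the
pointwise product, and that $\langle T_vf,h\rangle=\int vf\overline h$.

Let $\cD=\Dom X^*\cap H^{1/2}_+$, with norm
$\|f\|_{H^{1/2}}+\|X^*f\|_2$. Let $\cD_0$ be the dense subspace of those
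$f$ for which $\widehat f|_{[0,\infty)}\in C_c^\infty([0,\infty))$. For
$\eta\ge0$, define the backward shift by
$\widehat{S_\eta^*f}(\xi)=\widehat f(\xi+\eta)$, $\xi>0$.

We shall repeatedly take weak limits of operators. If a sequence of
contractions of $L^2_+$ is bounded on each $H^\sigma_+$,
$|\sigma|\le s+1$, then a subsequence converges in the weak operator
topology. By density it does so on all these spaces at once, and the
limit obeys the same bounds.

\begin{prop}\label{prop:U}
There are contractions $U(t)$ of $L^2_+$, bounded on $H^\sigma_+$
uniformly in $t$ for each $|\sigma|\le s+1$, such that $U(t)q=\Pi u(t)$
and
\begin{equation}\label{eq:explicit}
 \langle U(t)(X^*-2tL)f,h\rangle-\langle U(t)f,X^*h\rangle
 =-\frac{i}{2\pi}\,I_+f\;\overline{I_+h}
\end{equation}
for all $f\in\cD$ and $h\in\cD_0$.
\end{prop}
\begin{proof}
Suppose first that $u_0\in H^\infty$; integrability plays no role in this
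proof. The operators $B_{u(t)}$ are skew-adjoint and bounded on every
$H^k_+$. Solve $V'=B_uV$, $V(0)=I$, and put $U(t)=V(t)e^{itL^2}$. By
(F2), $U(t)$ is unitary, $\partial_tUf=P_uUf$ for $f\in H^\infty_+$, and
\begin{equation}\label{eq:covariance}
 L_{u(t)}U(t)=U(t)L,\qquad U(t)q=\Pi u(t).
\end{equation}
Since $P_u=i(D^2-DT_u-T_uD+T_{|D|u})$, we have
\begin{equation}\label{eq:P}
 \widehat{P_uf}(\xi)=i\xi^2\widehat f(\xi)-\frac i\pi\int_0^\infty
 \min(\xi,\zeta)\,\widehat u(\xi-\zeta)\widehat f(\zeta)\,d\zeta .
\end{equation}
For $X_\eta=i\eta^{-1}(S_\eta^*-I)$ this gives
\[
 [X_\eta,P_u]=S_\eta^*\bigl(\eta-2D+2T_u\min(1,D/\eta)\bigr),
\]
which tends to $-2L_u$ boundedly and strongly from $H^1_+$ to $L^2_+$ as
$\eta\to0$. For $f\in\cD_0$, therefore,
\[
 U(t)^*X_\eta U(t)f=X_\eta f+\int_0^tU^*[X_\eta,P_u]Uf\,dt'
 \longrightarrow(X^*-2tL)f .
\]
Thus $U(t)f\in\Dom X^*$ and $X^*U(t)f=U(t)(X^*-2tL)f$. By \eqref{eq:P},
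the mean of $\widehat{U(t)f}-\widehat f$ over $(0,\eta)$ is $O(\eta)$, so
$I_+U(t)f=I_+f$. Now \eqref{eq:Green} gives \eqref{eq:explicit} for
$f\in\cD_0$.

In general, take smooth solutions $u_n$ with $u_n(0)\to u_0$ in $H^s$,
and let $U_n(t)$ be their propagators. Suppose that $u_n(t)$ is bounded
in $H^\rho$ uniformly in $n$ and $t$, where $r\le\rho\le s$. Then
Lemma~\ref{lem:scale} and \eqref{eq:covariance} bound $U_n(t)$ uniformly
on $H^\sigma_+$ for $|\sigma|\le\rho+1$, and hence bound $u_n(t)$ in
$H^{\min(s,\rho+1)}$. By (F1) we may start from $\rho=r$, and we reach
$\rho=s$ in finitely many steps.

For each $t$, let $U(t)$ be any weak limit point of $U_n(t)$. We have
$\Pi u_n(0)\to q$ and $\Pi u_n(t)\to\Pi u(t)$ in $H^s$, and
$L_{u_n(0)}f\to Lf$ in $H^{-1/2}$. So $U(t)q=\Pi u(t)$, and
\eqref{eq:explicit} passes to the limit for $f\in\cD_0$. It extends to
$f\in\cD$ by density.
\end{proof}

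\section{Wu's identity and local smoothing}\label{sec:wu}
The spectral analysis of $L$ will be based on one identity.

\begin{lemma}\label{lem:identity}
Let $v\in H^r\cap L^1$ be real, $f\in\Dom L_v$ and $\lambda\in\R$. Put
$g=(L_v-\lambda)f$, $w=vf$ and $b=\Ima(g\overline f)$. Then
\begin{gather}
 (\xi-\lambda)\widehat f(\xi)=\widehat w(\xi)+\widehat g(\xi),
 \qquad\xi>0,\label{eq:fourier}\\
 \widehat{|f|^2}(\eta)=\frac1{2\pi\eta}\int_0^\eta
 \widehat f(\xi)\,\overline{\widehat w(\xi-\eta)}\,d\xi
 +\frac{2i\,\widehat b(\eta)}{\eta},\qquad\eta>0.\label{eq:flux}
\end{gather}
\end{lemma}
\begin{proof}
With $w_-=(I-\Pi)w$ we have $Df=(\lambda+v)f+g-w_-$, which gives
\eqref{eq:fourier}. Since $\lambda+v$ is real,
\[
 D|f|^2=\overline f\,Df-f\,\overline{Df}
 =2ib+f\,\overline{w_-}-\overline f\,w_- .
\]
The last term has Fourier support in $(-\infty,0]$. Taking Fourier
transforms at $\eta>0$ gives \eqref{eq:flux}.
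\end{proof}

\begin{coro}[Wu's relations]\label{cor:Wu}
Let $v\in H^r\cap L^1$ be real, $L_vf=-af$ with $a\ge0$, $\|f\|_2=1$ and
$c=\langle\Pi v,f\rangle$. Then $|c|^2=2\pi a$. If $a>0$, the eigenvalue
is simple, $\widehat f$ is bounded and continuous on $[0,\infty)$, and
$c\,I_+f=2\pi$.
\end{coro}
\begin{proof}
Here $g=0$, the function $\widehat w$ is bounded and continuous,
$\widehat w(0)=\overline c$, and $\widehat f=\widehat w/(\xi+a)$ on
$(0,\infty)$. If $a=0$, then $\widehat f\in L^2$ forces $c=0$. If $a>0$,
then $I_+f=\overline c/a$, and letting $\eta\to0$ in \eqref{eq:flux}
gives $c\,I_+f=2\pi$. An eigenspace of dimension two or more would
contain a unit vector with $c=0$, which is impossible.
\end{proof}

For $\lambda>0$, the leading term of \eqref{eq:flux} at small $\eta$ is
nonpositive. This sign is the source of the next estimate.

\begin{prop}\label{prop:quasimode}
Let $J\subset(0,\infty)$ be a compact interval. For $\lambda\in J$,
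$f\in\Dom L$ and $g=(L-\lambda)f$,
\begin{equation}\label{eq:quasimode}
 \|f\|_\infty^2\le C\|g\|_2\bigl(\|f\|_2+\|g\|_2\bigr),
\end{equation}
where $C$ depends only on $J$ and $u_0$.
\end{prop}
\begin{proof}
Use the notation of Lemma~\ref{lem:identity} with $v=u_0$, and put
$m=\sup_y\|f\|_{L^2(y-1,y+1)}$. We first show that
\begin{equation}\label{eq:elliptic}
 \|f\|_\infty\le C(m+\|g\|_2).
\end{equation}
Let $f_1=\chi(D/K)f$ and $f_2=f-f_1$, where $\chi\in C_c^\infty$ equals
one on $[-1,1]$ and $K\ge1+2\max J$. Then
$\|f_1\|_{W^{1,\infty}}\le C_Km$, and $W^{1,\infty}$ functions are
multipliers of $H^r$. Fix $0<\theta<r+\frac12$. By \eqref{eq:fourier} and
\eqref{eq:product},
\begin{align*}
 \|f_2\|_{H^{1+r-\theta}}
 &\le CK^{-\theta}\bigl(\|u_0f\|_{H^r}+\|g\|_2\bigr)\\
 &\le CK^{-\theta}\bigl(C_Km+\|f_2\|_{H^{1+r-\theta}}+\|g\|_2\bigr).
\end{align*}
For large $K$ the middle term is absorbed. As $1+r-\theta>\frac12$, this
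proves \eqref{eq:elliptic}.

Next we bound $m$. Let $0<\delta\le\min(1,\frac12\min J)$ and
\[
 \omega(\delta)=\delta+\int|u_0(x)|\min(1,\delta|x|)\,dx .
\]
Then $\omega(\delta)\to0$ as $\delta\to0$. Moreover
$|\widehat w|\le\|u_0\|_1\|f\|_\infty$, and
$|\widehat w(\xi)-\widehat w(0)|\le2\omega(\delta)\|f\|_\infty$ for
$|\xi|\le\delta$. Insert \eqref{eq:fourier} in \eqref{eq:flux} and apply
Cauchy--Schwarz to the term containing $\widehat g$. For
$0<\eta\le\delta$ we obtain
\begin{equation}\label{eq:expansion}
 \widehat{|f|^2}(\eta)=-\frac{|\widehat w(0)|^2}{2\pi\lambda}
 +\frac{2i\,\widehat b(\eta)}\eta
 +O\Bigl(\omega(\delta)\|f\|_\infty^2
 +\eta^{-1/2}\|g\|_2\|f\|_\infty\Bigr).
\end{equation}
Let $\Phi$ be the Fej\'er kernel,
$\widehat\Phi(\eta)=(1-|\eta|/\delta)_+$. It is nonnegative, and
$\Phi\ge\delta/10$ on $[-1,1]$. Hence, for every $y\in\R$,
\[
 \frac\delta{10}\int_{y-1}^{y+1}|f|^2\le(\Phi*|f|^2)(y)
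 =\frac1\pi\int_0^\delta\Bigl(1-\frac\eta\delta\Bigr)
 \Rea\bigl[e^{iy\eta}\,\widehat{|f|^2}(\eta)\bigr]\,d\eta .
\]
The first term of \eqref{eq:expansion} contributes
$-|\widehat w(0)|^2\Phi(y)/(2\pi\lambda)\le0$ to the right side, and we
discard it. Since $b$ is real, the second term contributes
\[
 \lim_{\delta'\to0}\frac2\pi\int_\R b(x)\int_{\delta'}^\delta
 \Bigl(1-\frac\eta\delta\Bigr)\frac{\sin((x-y)\eta)}{\eta}\,d\eta\,dx .
\]
The inner integral is bounded by an absolute constant, so this is
$O(\|g\|_2\|f\|_2)$. Consequently,
\[
 m^2\le C\omega(\delta)\|f\|_\infty^2
 +C\delta^{-1}\|g\|_2\bigl(\|f\|_\infty+\|f\|_2\bigr),
\]
with $C$ independent of $\delta$. Substitute this in \eqref{eq:elliptic}
and fix $\delta$ so small that the first term can be absorbed. Young's
inequality then gives \eqref{eq:quasimode}.
\end{proof}

\begin{coro}\label{cor:wave}
For every $g$ in $\Hc=\Ran E((0,\infty))$, the limits
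\[
 Z_\pm g=\lim_{\tau\to\pm\infty}e^{-i\tau D}e^{i\tau L}g
\]
exist in $L^2$. The maps $Z_\pm$ are isometric on $\Hc$, and
$Z_\pm E(B)g=\one_B(D)Z_\pm g$ for every Borel set $B$.
\end{coro}
\begin{proof}
By density we may assume $g\in\Ran E(J)$, with $J$ as above. Let
$k_x\in\Ran E(J)$ represent evaluation at $x$ on this subspace. For an
interval $J'\subset J$, apply \eqref{eq:quasimode} to $f=E(J')k_x$ with
$\lambda\in J'$:
\[
 \|f\|_2^2=f(x)\le C|J'|^{1/2}\|f\|_2 .
\]
So the spectral measure of $k_x$ has a density $\mu_x\le C$, uniformly in
$x$. Projecting $g$ onto the cyclic subspace of $k_x$, we can write
\[
 (e^{i\tau L}g)(x)=\langle e^{i\tau L}g,k_x\rangle
 =\int e^{i\tau\lambda}G_x(\lambda)\mu_x(\lambda)\,d\lambda,
 \qquad\int|G_x|^2\mu_x\le\|g\|_2^2 .
\]
Plancherel's theorem gives the local smoothing estimate
\begin{equation}\label{eq:smoothing}
 \sup_x\int_\R|(e^{i\tau L}g)(x)|^2\,d\tau\le C\|g\|_2^2 .
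\end{equation}
For $h\in H^1_+$ we have
\[
 \frac d{d\tau}\langle e^{-i\tau D}e^{i\tau L}g,h\rangle
 =-i\int u_0(x)\,(e^{i\tau L}g)(x)\,\overline{h(x+\tau)}\,dx .
\]
By Cauchy--Schwarz in $\tau$, the increment of $e^{-i\tau D}e^{i\tau L}g$
over an interval $(\tau_1,\tau_2)$ therefore has norm at most
\[
 \int|u_0(x)|\,\bigl\|(e^{i\tau L}g)(x)\bigr\|_{L^2_\tau(\tau_1,\tau_2)}\,dx .
\]
This tends to zero as $\tau_1,\tau_2\to\pm\infty$, by
\eqref{eq:smoothing} and dominated convergence. The limits are isometric
and satisfy $Z_\pm e^{i\tau L}=e^{i\tau D}Z_\pm$, which gives the last
assertion.
\end{proof}

\section{The asymptotic decomposition}\label{sec:resolution}
\subsection{The radiation limit}
On positive frequencies the free BO group is $e^{itD^2}$. We therefore
set $\Gamma_t=e^{-itD^2}U(t)$.

\begin{prop}\label{prop:radiation}
For every $g\in\Hc$, $\Gamma_tg\to Z_\pm g$ in $L^2$ as $t\to\pm\infty$.
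\end{prop}
\begin{proof}
Let $t>0$, $\eps=(2t)^{-1}$ and $A=D-\eps X^*$. For $f,h\in\cD_0$, use
\eqref{eq:explicit} with the test function $e^{itD^2}h$, noting that
$X^*e^{itD^2}h=e^{itD^2}(X^*-2tD)h$. Subtracting \eqref{eq:Green} removes
the boundary term. After division by $-2t$ we find
\begin{equation}\label{eq:A}
 \langle(\Gamma_t-I)Af,h\rangle-\langle(\Gamma_t-I)f,Ah\rangle
 =\langle\Gamma_tT_{u_0}f,h\rangle .
\end{equation}

\emph{Step 1: distant wave packets.} We claim that, for all
$f,h\in L^2_+$,
\begin{equation}\label{eq:far}
 \lim_{\ell\to+\infty}\ \sup_{t>0}\,
 \bigl|\langle(\Gamma_t-I)e^{i\ell D}f,e^{i\ell D}h\rangle\bigr|=0 .
\end{equation}
By density we may assume $\widehat f,\widehat h\in C_c^\infty((0,K))$.
For $\tau\ge0$ define $f_\tau\in\cD_0$ by
\[
 \widehat{f_\tau}(\xi)=e^{i\tau\xi+i\eps\tau^2/2}\,\widehat f(\xi+\eps\tau),
 \qquad\xi>0,
\]
and define $h_\tau$ in the same way. Then $\partial_\tau f_\tau=iAf_\tau$,
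the frequencies of $f_\tau$ lie in $[0,K]$, and $f_\tau=0$ for
$\tau\ge K/\eps$. By \eqref{eq:A}, the $\tau$-derivative of
$\langle(\Gamma_t-I)f_\tau,h_\tau\rangle$ is
$i\langle T_{u_0}f_\tau,\Gamma_t^*h_\tau\rangle$. Hence
\begin{equation}\label{eq:Duhamel}
 \langle(\Gamma_t-I)f,h\rangle=-i\int_0^\infty\!\!\int_\R
 u_0(x)\,f_\tau(x)\,\overline{(\Gamma_t^*h_\tau)(x)}\,dx\,d\tau .
\end{equation}
Now $f_\tau$ is the image under $\Pi$ of a function of modulus
$|f(\cdot+\tau)|$. So
\begin{equation}\label{eq:envelope}
 |\langle f_\tau,k\rangle|\le\int|f(y+\tau)|\,|k(y)|\,dy,\qquad k\in L^2_+,
\end{equation}
and the same holds for $h$. We use this twice.

First let $\widehat{k_0}=\one_{[0,K]}$. Then
$f_\tau(x)=\langle f_\tau,k_0(\cdot-x)\rangle$, and so
\[
 |f_\tau(x)|\le F(x+\tau),\qquad
 F(x)=\int|f(x+y)|\,|k_0(y)|\,dy .
\]
Young's inequality gives $F\in L^2$.

Second, $\Gamma_t^*$ is uniformly bounded on $H^{1+r}_+\subset C_0$, by
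Proposition~\ref{prop:U} and duality. Thus the functional
$\psi\mapsto(\Gamma_t^*\one_{[0,K]}(D)\psi)(x)$ on $L^2_+$ is represented
by a vector of norm at most $C_K$, uniformly in $t$ and $x$. Taking this
vector as $k$ in \eqref{eq:envelope}, and using Young's inequality again,
we get
\[
 \|(\Gamma_t^*h_\tau)(x)\|_{L^2_\tau(0,\infty)}\le C_K\|h\|_1 .
\]

Replacing $f,h$ by $e^{i\ell D}f,e^{i\ell D}h$ replaces $F$ by
$F(\cdot+\ell)$ and leaves $\|h\|_1$ unchanged. Cauchy--Schwarz in $\tau$
in \eqref{eq:Duhamel} therefore yields
\[
 \bigl|\langle(\Gamma_t-I)e^{i\ell D}f,e^{i\ell D}h\rangle\bigr|
 \le C_K\|h\|_1\int|u_0(x)|\,\|F\|_{L^2(x+\ell,\infty)}\,dx .
\]
The right side does not depend on $t$. It tends to zero as
$\ell\to+\infty$ because $u_0\in L^1$, which proves \eqref{eq:far}.

\emph{Step 2: identification of the limit.} Let $\Gamma$ be a weak limit
of $\Gamma_{t_n}$ with $t_n\to+\infty$. Letting $\eps\to0$ in
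\eqref{eq:A} gives $\langle\Gamma Lf,h\rangle=\langle\Gamma f,Dh\rangle$
for $f,h\in\cD_0$, and by density for $f\in H^{1/2}_+$. It follows that
$\langle\Gamma e^{i\ell L}g,e^{i\ell D}h\rangle$ is independent of
$\ell$, first for $g\in\Dom L$, $h\in\cD_0$ and then for all
$g,h\in L^2_+$. If $g\in\Hc$, Corollary~\ref{cor:wave} and
\eqref{eq:far} give
\begin{align*}
 \langle\Gamma g,h\rangle
 &=\lim_{\ell\to+\infty}\langle\Gamma e^{i\ell L}g,e^{i\ell D}h\rangle\\
 &=\lim_{\ell\to+\infty}\langle\Gamma e^{i\ell D}Z_+g,e^{i\ell D}h\rangle
 =\langle Z_+g,h\rangle .
\end{align*}
So $\Gamma_tg\rightharpoonup Z_+g$. The convergence is strong because
$\|\Gamma_tg\|_2\le\|g\|_2=\|Z_+g\|_2$.

For $t\to-\infty$, repeat the argument with $\eps<0$, $\tau\le0$ and
$\ell\to-\infty$. The product $\eps\tau$ is again nonnegative, and the
tail of $F$ is now taken over $(-\infty,x+\ell)$.
\end{proof}

\subsection{The soliton limits}
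Put $c_j=\langle q,\varphi_j\rangle$.

\begin{lemma}\label{lem:eigen}
Each $\varphi_j$ lies in $\cD$, and $\Ima p_j=(2a_j)^{-1}$. Moreover,
$\sum_j\|R_{p_j}\|_{H^s}<\infty$.
\end{lemma}
\begin{proof}
Omit the index $j$. Evaluating the eigenvalue equation at the frequency
$\xi+\eta$ gives
\[
 (L+a+\eta)S_\eta^*\varphi
 =\frac1{2\pi}\int_0^\eta\widehat\varphi(\zeta)\,S^*_{\eta-\zeta}q\,d\zeta .
\]
Since $\widehat\varphi$ is bounded, $(L+a)S_\eta^*\varphi=O(\eta)$ in
$H^r$ as $\eta\to0$. The eigenvalue is simple and isolated, so
Lemma~\ref{lem:scale} gives
$S_\eta^*\varphi-\varphi=\alpha_\eta\varphi+O(\eta)$ in $L^2$ with
scalars $\alpha_\eta$. Choose a Schwartz function $h\in L^2_+$ with
$\langle\varphi,h\rangle\ne0$. Then
\[
 \langle S_\eta^*\varphi-\varphi,h\rangle
 =\langle\varphi,(e^{i\eta x}-1)h\rangle=O(\eta),
\]
so $\alpha_\eta=O(\eta)$. The difference quotients of $\widehat\varphi$
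are thus bounded in $L^2(0,\infty)$, and $\varphi\in\cD$. By
\eqref{eq:Green} and Corollary~\ref{cor:Wu},
$\Ima p=|I_+\varphi|^2/(4\pi)=(2a)^{-1}$.

On the span of $\varphi_1,\dots,\varphi_n$ we have
$\langle T_{u_0}f,f\rangle\ge\langle(D+a_n)f,f\rangle$. So the form of
$(D+a_n)^{-1/2}T_{u_0}(D+a_n)^{-1/2}$ is at least one on a subspace of
dimension $n$, and its squared Hilbert--Schmidt norm is at least $n$.
Computing this norm in Fourier variables, we obtain
\begin{align*}
 n&\le\frac1{4\pi^2}\int_\R|\widehat{u_0}(\xi)|^2\,
 \frac{\log(1+|\xi|/a_n)}{|\xi|}\,d\xi\\
 &\le Ca_n^{-(1+2r)}\int_\R|\widehat{u_0}(\xi)|^2|\xi|^{2r}\,d\xi .
\end{align*}
The last integral is finite because $\widehat{u_0}$ is bounded and
$u_0\in H^r$. As $0<1+2r\le\frac14$, we get $a_n\le Cn^{-4}$. Finally,
$|\widehat{R_{p_n}}(\xi)|=2\pi e^{-|\xi|/(2a_n)}$ gives
$\|R_{p_n}\|_{H^s}\le C\sqrt{a_n}\le Cn^{-2}$.
\end{proof}

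\begin{prop}\label{prop:soliton}
For each $j$, $e^{2ia_jtD}U(t)c_j\varphi_j\to\Pi R_{p_j}$ in $L^2$ as
$|t|\to\infty$.
\end{prop}
\begin{proof}
Omit the index, and put $\Lambda_t=e^{2iatD}U(t)$. With the test function
$e^{-2iatD}h$, identity \eqref{eq:explicit} reads
\begin{equation}\label{eq:frame}
 \langle\Lambda_t(X^*-2t(L+a))f,h\rangle-\langle\Lambda_tf,X^*h\rangle
 =-\frac i{2\pi}\,I_+f\;\overline{I_+h}.
\end{equation}
Let $\Lambda$ be a weak limit of $\Lambda_{t_n}$ with $|t_n|\to\infty$.
Dividing \eqref{eq:frame} by $t$ shows that $\Lambda(L+a)f=0$ for
$f\in\cD$, and by density for $f\in H^{1/2}_+$. Hence $\Lambda$ vanishes
on $\Ran(L+a)=\varphi^\perp$. In particular $\Lambda X^*\varphi=-p\psi$,
where $\psi=\Lambda\varphi$.

Now take $f=\varphi$ in \eqref{eq:frame}. The term containing $L+a$ drops
out, and in the limit
\[
 \langle-p\psi,h\rangle-\langle\psi,X^*h\rangle
 =-\frac i{2\pi}\,I_+\varphi\;\overline{I_+h},\qquad h\in\cD_0 .
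\]
By \eqref{eq:Green}, this is the weak form of
$i\partial_\xi\widehat\psi=-p\widehat\psi$ with
$\widehat\psi(0+)=I_+\varphi$. Since $c\,I_+\varphi=2\pi$, we get
$c\,\widehat\psi(\xi)=2\pi e^{ip\xi}$, that is, $c\psi=\Pi R_p$. So
$\Lambda_tc\varphi\rightharpoonup\Pi R_p$. The convergence is strong
because $\|\Lambda_tc\varphi\|_2^2\le|c|^2=2\pi a=\|\Pi R_p\|_2^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: resolution and nonvanishing
of the radiation}
\begin{proof}
Corollary~\ref{cor:Wu} with $a=0$ gives $E(\{0\})q=0$. Therefore
\[
 q=\sum_{j=1}^Nc_j\varphi_j+q_{\rm c},\qquad
 q_{\rm c}=\lim_{n\to\infty}E(J_n)q,\qquad J_n=[1/n,n],
\]
with convergence in $H^s$. The vectors $\varphi_j$ and $E(J_n)q$ belong
to $H^{s+1}_+$, where $U(t)$ is uniformly bounded. By interpolation, the
limits in Propositions~\ref{prop:radiation} and~\ref{prop:soliton} hold
in $H^s$ for these vectors.

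As $\Gamma_t$ is uniformly bounded on $H^s_+$, it follows that
$\Gamma_tq_{\rm c}$ converges in $H^s$, as $t\to\pm\infty$, to
$w_\pm=\lim_nZ_\pm E(J_n)q$. The tails of $U(t)\sum_jc_j\varphi_j$ are
small in $H^s$ uniformly in $t$. By Lemma~\ref{lem:eigen}, so are those
of the soliton series. Hence
\[
 U(t)q-\sum_{j=1}^N\Pi R_{p_j}(\,\cdot-2a_jt)-e^{itD^2}w_\pm
 \longrightarrow0\quad\text{in }H^s .
\]
Taking twice the real part proves \eqref{eq:resolution} with
$u_\infty^\pm=2\Rea w_\pm$. These functions are unique because the free
group is isometric on $H^s$.

Finally, suppose that $N=\infty$ and that one of $w_\pm$ is zero. By
Corollary~\ref{cor:wave},
\[
 \|\one_{J_n}(D)w_\pm\|_2=\|Z_\pm E(J_n)q\|_2=\|E(J_n)q\|_2 ,
\]
so $q_{\rm c}=0$. Then $q=E((-\infty,0))q$ lies in $H^{s+1}\subset L^2$,
and Corollary~\ref{cor:Wu} gives
\begin{equation}\label{eq:saturation}
 \tfrac12\|u_0\|_2^2=\|q\|_2^2=2\pi\sum_ja_j .
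\end{equation}
Put $v_n=2\pi\sum_{j\le n}|\varphi_j|^2\in L^1\cap L^2$, and let $-b_k$
be the negative eigenvalues of $L_{v_n}$. Corollary~\ref{cor:Wu}, applied
to $v_n$, and Bessel's inequality give
$2\pi\sum_kb_k\le\frac12\|v_n\|_2^2$. Since the $\varphi_j$ are
orthonormal,
\begin{align*}
 2\pi\sum_{j\le n}a_j+\int(v_n-u_0)v_n
 &=-2\pi\sum_{j\le n}\langle L_{v_n}\varphi_j,\varphi_j\rangle\\
 &\le2\pi\sum_kb_k\le\tfrac12\|v_n\|_2^2 .
\end{align*}
Completing the square and using \eqref{eq:saturation}, we obtain
\[
 \tfrac12\|v_n-u_0\|_2^2\le2\pi\sum_{j>n}a_j\longrightarrow0 .
\]
The sequence $v_n$ is increasing, so $v_n\le u_0$ almost everywhere. Thus
$2\pi n=\int v_n\le\|u_0\|_1$ for every $n$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKV}
\textsc{Badreddine, R., Killip, R., Vi\c{s}an, M.}
Orbital stability of Benjamin--Ono multisolitons,
arXiv:2509.14153.

\bibitem{BKVasymp}
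\textsc{Badreddine, R., Killip, R., Vi\c{s}an, M.}
Asymptotic stability of Benjamin--Ono multisolitons in $L^2(\R)$,
arXiv:2606.12951.

\bibitem{Benjamin}
\textsc{Benjamin, T. B.}
Internal waves of permanent form in fluids of great depth,
\emph{J. Fluid Mech.} \textbf{29} (1967), 559--592.

\bibitem{FR}
\textsc{Frank, R. L., Read, L.}
Direct and inverse scattering for the Benjamin--Ono equation,
arXiv:2612.41256.

\bibitem{GG}
\textsc{Gassot, L., G\'erard, P.}
Infinite-order multisoliton solutions to the Benjamin--Ono equation and
soliton resolution, arXiv:2603.15419.

\bibitem{GGM}
\textsc{Gassot, L., G\'erard, P., Miller, P. D.}
A proof of the soliton resolution conjecture for the Benjamin--Ono
equation, arXiv:2601.10488.

\bibitem{Gerard}
\textsc{G\'erard, P.}
An explicit formula for the Benjamin--Ono equation,
\emph{Tunis. J. Math.} \textbf{5} (2023), 593--603.

\bibitem{Kato}
\textsc{Kato, T.}
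Wave operators and similarity for some non-selfadjoint operators,
\emph{Math. Ann.} \textbf{162} (1966), 258--279.

\bibitem{KLV}
\textsc{Killip, R., Laurens, T., Vi\c{s}an, M.}
Sharp well-posedness for the Benjamin--Ono equation,
\emph{Invent. Math.} \textbf{236} (2024), 999--1054.

\bibitem{Mourre}
\textsc{Mourre, E.}
Absence of singular continuous spectrum for certain self-adjoint
operators, \emph{Comm. Math. Phys.} \textbf{78} (1981), 391--408.

\bibitem{Ono}
\textsc{Ono, H.}
Algebraic solitary waves in stratified fluids,
\emph{J. Phys. Soc. Japan} \textbf{39} (1975), 1082--1091.

\bibitem{PT1}
\textsc{Pan, H.-Y., Tian, S.-F.}
Soliton resolution conjecture for the Benjamin--Ono equation in the sharp
well-posedness space, arXiv:2605.25327.

\bibitem{PT}
\textsc{Pan, H.-Y., Tian, S.-F.}
Soliton resolution conjecture and soliton gases for the Benjamin--Ono
equation with infinite-order multisolitons in the sharp well-posedness
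space, arXiv:2610.38198.

\bibitem{Pearson}
\textsc{Pearson, D. B.}
A generalization of the Birman trace theorem,
\emph{J. Funct. Anal.} \textbf{28} (1978), 182--186.

\bibitem{Talbut}
\textsc{Talbut, B.}
Low regularity conservation laws for the Benjamin--Ono equation,
\emph{Math. Res. Lett.} \textbf{28} (2021), 889--905.

\bibitem{Wu}
\textsc{Wu, Y.}
Simplicity and finiteness of discrete spectrum of the Benjamin--Ono
scattering operator,
\emph{SIAM J. Math. Anal.} \textbf{48} (2016), 1348--1367.

\end{thebibliography}
\end{document}
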